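\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{O}}
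\newcommand{\sg}{{}^{\sigma}}

\begin{document}

\title{Computing all twists of a hyperelliptic curve over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a hyperelliptic curve over any field, possibly imperfect or of characteristic $2$. We give a deterministic algorithm that turns a cocycle into equations for the corresponding twist of $C$ in a quasi-linear number of field operations. We then show that all twists of $C$, over all infinite extensions of the base field, are specializations of one model with at most three free parameters, and we determine for every $C$ the least possible number of parameters.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem of writing down the twists of a hyperelliptic curve $C/k$ of genus $g\geq 2$. It has two parts: finding equations for the twist attached to a given cocycle, and describing all twists when no cocycle is given. We treat both, in every genus and every characteristic.

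The closest earlier result is due to Lombardo and Lorenzo Garc\'ia \cite{LL}, who solve the first part when $k$ is perfect of characteristic different from $2$. They give no running time, and in odd genus they use auxiliary square roots to identify a residual quadratic twist. Related algorithms for descent, and for twists over finite fields, are in \cite{LRS,BLSR}; non-hyperelliptic curves are treated in \cite{Lor}. The second part has been studied in genus $2$, one automorphism group at a time: see \cite{CQ,Car,CL}, and \cite{CNP} for perfect fields of characteristic $2$.

We describe curves by \emph{standard models} $t^2+ht=f$, where $h,f$ are forms on $\PP^1$ if $g$ is even and on a plane conic if $g$ is odd (Section \ref{sec:hyp}). Our first theorem removes all hypotheses on the field from the main result of \cite{LL}, and bounds the cost.

\begin{theorem}\label{thm:A}
Let $k$ be any field, $C/k$ a hyperelliptic curve of genus $g$ given by a standard model, $L=k(\theta)$ a Galois extension of degree $n$, and $\xi:\Gal(L/k)\to\Aut_L(C)$ a cocycle. Algorithm \ref{algo} computes a standard model $C'/k$ and an $L$-isomorphism $C'\to C$ realizing $\xi$. It is deterministic and uses $\Ot(ng)$ operations in $L$. If $\operatorname{char}k\neq2$ and $h=0$, it uses $\Ot(n+g)$ operations.
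\end{theorem}

An operation is one of $+,-,\times,\div$, a zero test, or the application of an element of $\Gal(L/k)$; we do not count bit operations. Up to logarithmic factors, each bound is the number of coefficients in the input.

To use such an algorithm one must still supply cocycles, and finding them amounts to solving Galois embedding problems. Our second theorem makes this unnecessary. A \emph{family of twists} of $C$ is a smooth projective morphism $\cC\to U$, with $U$ a $k$-scheme of finite type (possibly reducible), whose geometric fibres are isomorphic to $C$. We call it \emph{complete} if, for every infinite field $K\supseteq k$, every twist of $C_K$ is $K$-isomorphic to the fibre $\cC_u$ at some $u\in U(K)$. Let $G$ be the automorphism group scheme of $C$, and put
\[
\delta(C)=\begin{cases}
\min\{d : G \text{ embeds in } \GL_d \text{ over } k\} & \text{if }\operatorname{char}k\neq2,\\
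1 & \text{if }\operatorname{char}k=2 \text{ and } G \text{ embeds in }\mathbb{G}_a\text{ over }k,\\
2 & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:B}
Let $C$ be a hyperelliptic curve of genus $g$ over any field $k$.
\begin{enumerate}[(a)]
\item We have $\delta(C)\leq3$, and $\delta(C)\leq2$ if $g$ is even or $\operatorname{char}k=2$.
\item There is a complete family of twists of $C$, given by a single standard model, whose base is an open subset of $\A_k^{\delta(C)}$.
\item No complete family of twists of $C$ has a base of dimension less than $\delta(C)$.
\end{enumerate}
\end{theorem}

All three values of $\delta(C)$ occur, and (b) would be false if all finite fields $K$ were allowed (Section \ref{sec:ex}). Over a finite field one can instead list the finitely many cohomology classes and apply Theorem \ref{thm:A}. As the parameters in (b) satisfy no equation, we also obtain the following.

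\begin{corollary}\label{cor:local}
Let $C$ be a hyperelliptic curve over a global field $k$. Given a twist $C_v$ of $C_{k_v}$ for each $v$ in a finite set of places, there is a twist $C'/k$ of $C$ with $C'_{k_v}\cong C_v$ for all these $v$.
\end{corollary}

For Theorem \ref{thm:A} we keep the idea of \cite{LL} of lifting automorphisms canonically to $\GL_2$ or $\GL_3$ and applying Hilbert's Theorem 90. We lift their action on $t$ as well, so that the cocycle can be split in three explicit steps.

Theorem \ref{thm:B} uses the method of versal torsors \cite[Part I, \S5]{GMS}, and its proof shows that $\delta(C)$ is the essential dimension \cite{BR} of $G$. The existence of free parameters is special to our groups: torsors under $\Z/8\Z$ over $\Q$ have no such parametrization \cite{Sal}. The difficulty is that $G$ is usually not constant, and that its order may be divisible by the characteristic. For constant groups in characteristic $0$, the rationality statement behind (b) is contained in a theorem of Trepalin \cite{Tre}. Over $\mathbb{C}$, the group-theoretic statement behind (c) follows from \cite{BR} and from work of Kraft, L\"otscher and Schwarz \cite{KLS}; see \cite[\S2]{Dun}. Our proof of (c) borrows their passage to initial forms (see also \cite{Lot}) and an argument of Ledet \cite{Led}.

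Section \ref{sec:hyp} deals with models and isomorphisms. Theorem \ref{thm:A} is proved in Section \ref{sec:algo}, and Theorem \ref{thm:B} and its corollary in Section \ref{sec:all}. Section \ref{sec:ex} contains examples.

\subsection*{Notation}
The field $k$ has characteristic $p\geq0$, separable closure $k^s$ and algebraic closure $\overline{k}$. When $p=0$, a $p$-group means the trivial group. An extension of $k$ is \emph{rational} if it is purely transcendental. We write $\Ot(N)$ for $O(N(\log N)^c)$ with $c$ an absolute constant. Over any field, polynomials of degree $N$ can be multiplied in $\Ot(N)$ operations \cite{CK}; by Newton iteration the same holds for division of power series to order $N$.

\subsection{Twists and cohomology}
A twist of $C$ is a $k$-curve that becomes isomorphic to $C$ over $\overline{k}$. The scheme of isomorphisms between two smooth projective curves of genus at least $2$ is finite and unramified \cite[Theorem 1.11]{DM}. So $G$ is finite \'etale, and every twist is already trivial over $k^s$. By Galois descent, twists up to isomorphism correspond to $G$-torsors, hence to classes in $H^1(k,G)$. An isomorphism $\phi:C'\to C$ \emph{realizes} the cocycle $\xi$ if $\xi_\sigma\circ\sg\phi=\phi$ for all $\sigma$.

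We regard $G$ as the finite group $G(k^s)$ with its Galois action. Representations and actions are defined over $k$, that is, Galois-equivariant. If $G$ acts on a geometrically integral variety $X$, then $k(X)^G$ is the subfield of $k(X)$ fixed by $G(k^s)$. A subfield or subspace $E\subseteq k(X)$ is $G$-stable if $E\otimes_kk^s$ is stable under $G(k^s)$. For a cocycle $\xi$ over $K\supseteq k$, the twist $X_\xi$ satisfies
\[
X_\xi(K)=\{x\in X(K^s):\xi_\sigma(\sg x)=x\text{ for all }\sigma\}.
\]

\section{Hyperelliptic curves}\label{sec:hyp}

A smooth projective geometrically connected curve $C/k$ of genus $g\geq2$ is \emph{hyperelliptic} if $C_{\overline{k}}$ is a double cover of $\PP^1$. Its canonical map is then a separable double cover $\pi:C\to Q$ of a smooth $k$-curve of genus $0$. The involution $\iota$ of this cover is defined over $k$ and central in $G$, and $\overline{G}=G/\langle\iota\rangle$ acts faithfully on $Q$. Put
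\[
\begin{array}{llll}
\nu=2, & m=g+1, & R=k[x_1,x_2] & \text{if $g$ is even},\\[2pt]
\nu=3, & m=(g+1)/2, & R=k[x_1,x_2,x_3]/(q) & \text{if $g$ is odd},
\end{array}
\]
where $q$ is a quadratic form defining a smooth conic. A \emph{standard model} of $C$ is a presentation
\[
C=\operatorname{Proj}R[t]/(t^2+ht-f),\qquad \deg t=m,\quad h\in R_m,\quad f\in R_{2m}.
\]
For $p\neq2$ one can complete the square to get $h=0$; these are the models used in \cite{LL}.

\begin{lemma}\label{lem:model}
Every hyperelliptic curve over $k$ has a standard model over $k$.
\end{lemma}

\begin{proof}
The line bundle $\cL=(\pi_*\cO_C/\cO_Q)^{-1}$ has degree $g+1$, by comparison of Euler characteristics. Since $H^1(Q,\cL)=0$, we have $\pi_*\cO_C\cong\cO_Q\oplus\cL^{-1}$. Define $\cO(1)$ to be $\cL\otimes\omega_Q^{g/2}$, of degree $1$, if $g$ is even, and $\omega_Q^{-1}$, of degree $2$, if $g$ is odd. Its section ring is a ring $R$ as above. Line bundles on $Q$ are determined by their degree, so $\cL\cong\cO(m)$. Hence the section ring of the ample bundle $\pi^*\cO(1)$ is $R\oplus Rt$ with $\deg t=m$. Expressing $t^2$ in this basis gives the equation.
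\end{proof}

A nonzero quadratic form is nonzero at a basis vector or at the sum of two of them. After a linear change of variables over the prime field, we may therefore assume $q(0,0,1)\neq0$. Elements of $R$ are then written uniquely as $a(x_1,x_2)+x_3b(x_1,x_2)$, and we always store them in this form. A Weierstrass equation of odd genus, in homogeneous variables $X,Z$, becomes a standard model on setting $(x_1,x_2,x_3)=(X^2,Z^2,XZ)$.

\subsection{Automorphisms of hyperelliptic curves}

\begin{lemma}\label{lem:iso}
Let $C,C'$ be standard models over a field $L$. Every $L$-isomorphism $C'\to C$ has the form
\[
(x,t)\mapsto(Mx,\ et+r(x)),\qquad M\in\GL_\nu(L),\quad e\in L^\times,\quad r\in R'_m.
\]
Exactly one triple $(M,e,r)$ representing it is \emph{normalized}, meaning that
\[
e=\det(M)^{g/2}\quad(g\text{ even}),\qquad q(Mx)=\det(M)\,q'(x)\quad(g\text{ odd}).
\]
Normalized triples are preserved by Galois conjugation and by the composition law
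\begin{equation}\label{eq:comp}
(M_1,e_1,r_1)\circ(M_2,e_2,r_2)=\bigl(M_1M_2,\ e_1e_2,\ e_1r_2(x)+r_1(M_2x)\bigr).
\end{equation}
If $p\neq2$ and $h=h'=0$, then $r=0$.
\end{lemma}

\begin{proof}
The isomorphism induces an isomorphism $Q'\to Q$, which pulls $\cO(1)$ back to a bundle of the same degree, hence to $\cO(1)$. An identification of these two bundles gives a graded isomorphism $R\oplus Rt\to R'\oplus R't$ taking $R$ to $R'$, that is, a triple. The identification is unique up to $\lambda\in L^\times$, which changes the triple into $(\lambda M,\lambda^me,\lambda^mr)$.

For $g$ even this multiplies $e/\det(M)^{g/2}$ by $\lambda$. For $g$ odd we have $q(Mx)=\mu q'(x)$ for a scalar $\mu$, and $\det(M)/\mu$ is multiplied by $\lambda$. So exactly one $\lambda$ makes the relevant ratio equal to $1$. Both ratios are multiplicative and commute with conjugation. The last claim follows from the coefficient of $t$ in $(et+r)^2=f(Mx)$.
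\end{proof}

The following corollary proves Theorem \ref{thm:B}(a). In even genus it is contained in \cite{LL}.

\begin{corollary}\label{cor:rep}
Suppose $p\neq2$ and $h=0$, and represent the elements of $G$ by normalized triples $(A,e,0)$. If $g$ is even, then $(A,e,0)\mapsto A$ embeds $G$ in $\GL_2$. If $g$ is odd, this map embeds $\overline{G}$ in $\SO(q)$, and $(A,e,0)\mapsto eA$ embeds $G$ in $\GL_3$.
\end{corollary}

\begin{proof}
For $g$ even, $A$ determines $e$. For $g$ odd, taking discriminants in $q(Ax)=\det(A)q(x)$ gives $\det(A)^2=\det(A)^3$, so $A\in\SO(q)$. The rest follows because the only scalar matrix in $\SO(q)$ is the identity.
\end{proof}

\begin{lemma}\label{lem:wild}
If $\delta(C)=3$, then neither $G(k^s)$ nor $\overline{G}(k^s)$ has a nontrivial normal $p$-subgroup.
\end{lemma}

\begin{proof}
We may assume $p$ odd, and it suffices to treat $\overline{G}(k^s)$. Its largest normal $p$-subgroup is Galois-stable. If nontrivial, this subgroup has exactly one fixed point on $Q_{\overline{k}}$. In a coordinate on $Q_{k^s}\cong\PP^1$, that point is a double root of a quadratic form over $k^s$, so it is defined over $k^s$. By uniqueness it is a $k$-point fixed by $G$.

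Placing it at infinity, we get an affine model $y^2=f(x)$ on which every automorphism has the form $(x,y)\mapsto(\alpha x+\beta,\varepsilon y)$. The matrices $\varepsilon\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ form a faithful representation of $G$, so $\delta(C)\leq2$.
\end{proof}

\section{Computing equations of twists}\label{sec:algo}

In this section $L=k(\theta)$ is Galois of degree $n$ over $k$, and $\sigma,\tau$ range over $\Gal(L/k)$.

\subsection{Hilbert's Theorem 90}

\begin{lemma}\label{lem:90}
Given a cocycle $(A_\sigma)$ in $\GL_d(L)$ with $d\leq3$, one can find in $\Ot(n)$ operations a matrix $M\in\GL_d(L)$ with $A_\sigma\sg M=M$ for all $\sigma$. At the same cost one can find $w\in L$ with $\Tr_{L/k}(w)=1$.
\end{lemma}

\begin{proof}
Put $B_j=\sum_\tau\tau(\theta)^jA_\tau$ for $0\leq j<n$. The cocycle relation gives $A_\sigma\sg B_j=B_j$. The Vandermonde matrix $(\tau(\theta)^j)$ is invertible, so the identity matrix $A_1$ is an $L$-linear combination of the $B_j$. Thus the columns of the $B_j$ span $L^d$. One pass through them, costing $O(n)$, selects $d$ independent ones, and these form $M$.

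The $B_j$ are the first $n$ Taylor coefficients of $\sum_\tau A_\tau/(1-\tau(\theta)T)$. Adding these fractions along a binary tree and performing one series division for each entry costs $\Ot(n)$. For the trivial cocycle in $\GL_1$ the procedure finds $j$ with $\Tr(\theta^j)\neq0$, and we take $w=\theta^j/\Tr(\theta^j)$.
\end{proof}

\subsection{Linear substitutions}

\begin{lemma}\label{lem:subst}
Let $R,R'$ be rings as in Section \ref{sec:hyp} over $L$, and suppose that $x\mapsto Mx$ defines an isomorphism $R\to R'$. For $F\in R_j$, one can compute $F(Mx)\in R'_j$ in $\Ot(j)$ operations.
\end{lemma}

\begin{proof}
A product in $R'$ in degree at most $j$ costs $\Ot(j)$: it needs at most four products of binary forms and one elimination of $x_3^2$. So it is enough to evaluate a binary form $a$ of degree $j\geq1$ at two elements of $R'_1$. With $i=\lceil j/2\rceil$, write $a=x_1^ia_1+x_2^{j+1-i}a_0$, where $a_0,a_1$ have degree at most $j/2$. Evaluate these recursively, and the two powers by repeated squaring. The cost satisfies $T(j)\leq2T(\lfloor j/2\rfloor)+\Ot(j)$, whence $T(j)=\Ot(j)$.
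\end{proof}

\subsection{The algorithm}\mbox{}

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{algorithm}\label{algo} (Twisting a hyperelliptic curve over any field)

\smallskip
\textbf{Input:} A standard model $C/k$ and a cocycle $\xi:\Gal(L/k)\to\Aut_L(C)$, given by triples.

\textbf{Output:} A standard model $C'/k$ and an $L$-isomorphism $\phi:C'\to C$ realizing $\xi$.

\begin{enumerate}
\item Rescale each triple to its normalized form $\xi_\sigma=(A_\sigma,e_\sigma,r_\sigma)$.
\item By Lemma \ref{lem:90}, find $M\in\GL_\nu(L)$, $e\in L^\times$ and $w\in L$ with
\[
A_\sigma\sg M=M,\qquad e_\sigma\sg e=e,\qquad\Tr_{L/k}(w)=1.
\]
\item If $g$ is odd, multiply $M$ on the right by an invertible matrix over the prime field so that $q$ is nonzero at its last column, and put $q'(x)=q(Mx)/\det M$.
\item In $R'_L$, compute $r=\sum_\tau{}^\tau w\cdot r_\tau({}^\tau\!Mx)$, omitting the terms with $r_\tau=0$, and
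\[
h'=\frac{h(Mx)+2r}{e},\qquad f'=\frac{f(Mx)-r\,h(Mx)-r^2}{e^2}.
\]
\item Return $C':t^2+h't=f'$ (over the conic $q'=0$ if $g$ is odd) and $\phi=(M,e,r)$.
\end{enumerate}
\end{algorithm}
\end{minipage}}
\medskip

\begin{proof}[Proof of Theorem \ref{thm:A}]
By the uniqueness in Lemma \ref{lem:iso}, the cocycle relation holds for the normalized triples themselves:
\[
A_{\sigma\tau}=A_\sigma\sg A_\tau,\qquad e_{\sigma\tau}=e_\sigma\sg e_\tau,\qquad r_{\sigma\tau}(x)=e_\sigma\sg r_\tau(x)+r_\sigma(\sg A_\tau x).
\]
So step (2) is possible. For $g$ odd, normalization gives
\[
q'(x)=\frac{q(A_\sigma\sg Mx)}{\det(A_\sigma)\det(\sg M)}=\frac{q(\sg Mx)}{\det(\sg M)}=\sg q'(x).
\]
Thus $q'$ is defined over $k$, and each $\sg M$ induces an isomorphism $R_L\to R'_L$, so that step (4) makes sense. Using $\sg A_\tau\,{}^{\sigma\tau}\!M=\sg M$ we get
\[
e_\sigma\sg r=\sum_\tau{}^{\sigma\tau}w\,\bigl(r_{\sigma\tau}({}^{\sigma\tau}\!Mx)-r_\sigma(\sg Mx)\bigr)=r-r_\sigma(\sg Mx).
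\]
By \eqref{eq:comp}, we therefore have $\xi_\sigma\circ\sg\phi=\phi$ as an identity of triples.

Let $\cE=t^2+ht-f$ and $\cE'=t^2+h't-f'$. Step (4) says that $\phi^*\cE=e^2\cE'$ in $R'_L[t]$, so $\phi$ is an isomorphism $C'\to C$ over $L$. The polynomial $\xi_\sigma^*\cE$ is a multiple of $\cE$, so it equals $e_\sigma^2\cE$. Hence
\[
\cE'=e^{-2}(\sg\phi)^*\xi_\sigma^*\cE=(\sg e)^{-2}(\sg\phi)^*\cE=\sg\cE'.
\]
The stored expressions for $h'$ and $f'$ are unique, so their coefficients lie in $k$.

Step (1) costs $O(g)$ for each $\sigma$ with $r_\sigma\neq0$, and $O(\log g)$ for each other $\sigma$. Steps (2) and (3) cost $\Ot(n)$. By Lemma \ref{lem:subst}, step (4) costs $\Ot(g)$, plus $\Ot(g)$ for each nonzero $r_\tau$. When $p\neq2$ and $h=0$, all the $r_\tau$ vanish. This gives both bounds.
\end{proof}

\section{Computing all twists at once}\label{sec:all}

Fix a finite Galois extension $k'/k$ with $G(k')=G(k^s)$, and put $\Gamma=G(k')\rtimes\Gal(k'/k)$. If $G$ acts on a geometrically integral variety $X$, then $\gamma\sigma\in\Gamma$ acts on $k'(X)$ by $a\mapsto\sg a\circ\gamma^{-1}$.

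\subsection{The generic cocycle}

\begin{lemma}\label{lem:family}
Let $G$ act faithfully on a geometrically integral quasi-projective $k$-variety $X$ of dimension $d$. Assume that
\begin{enumerate}[(i)]
\item the field $F=k(X)^G$ is rational over $k$;
\item $X_\xi(K)$ is Zariski dense in $X_\xi$ for every infinite $K\supseteq k$ and every cocycle $\xi$ over $K$.
\end{enumerate}
Apply Algorithm \ref{algo} to $C_F$, the extension $k'(X)/F$ with group $\Gamma$, and the cocycle $\gamma\sigma\mapsto\gamma$. The resulting model defines a complete family of twists over an open subset of $\A^d_k$.
\end{lemma}

\begin{proof}
By (i) there is a dense $G$-stable open $X^\circ\subseteq X$ on which $G$ acts freely and such that $U=X^\circ/G$ is open in $\A^d$. Let $\cC=(X^\circ\times C)/G\to U$. It becomes constant on the \'etale cover $X^\circ\to U$, so it is a family of twists.

Let $\xi$ be a cocycle over $K$ and $x\in X^\circ_\xi(K)$. The image $u$ of $x$ lies in $U(K)$. Consider the isomorphism $\phi:\cC_u\to C$ over $K^s$ given by $[x,c]\mapsto c$. Its conjugate $\sg\phi$ sends $[\sg x,c]=[x,\xi_\sigma c]$ to $c$, so $\phi$ realizes $\xi$. By (ii), the family is complete, and it remains so when $U$ is replaced by any dense open subset.

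The generic point $\eta\in X(k'(X))$ is sent to $\gamma^{-1}\eta$ by the field automorphism $\gamma\sigma$. Taking $K=F$ and $x=\eta$ above, we see that the generic fibre of $\cC$ is the twist by $\gamma\sigma\mapsto\gamma$. So the output of the algorithm is isomorphic to $\cC$ over $F$, and hence over a dense open subset of $U$.
\end{proof}

\subsection{Fields of invariants}

\begin{lemma}\label{lem:cone}
Let $V\neq0$ be a representation of a finite \'etale $k$-group $H$. Then $k(V)^H$ is rational over $k(\PP V)^H$. If $\dim V\leq2$, it is rational over $k$.
\end{lemma}

\begin{proof}
The field $k(V)^H$ is the fraction field of a graded domain. It is therefore generated over its degree zero part $k(\PP V)^H$ by one homogeneous fraction of least positive degree. The second claim now follows from L\"uroth's theorem.
\end{proof}

\begin{proposition}\label{prop:rat}
Suppose $p\neq2$. Let $q$ be a nondegenerate quadratic form on $W=k^3$, and let $H\subset\SO(q)$ be a finite \'etale $k$-subgroup such that $H(k^s)$ has no nontrivial normal $p$-subgroup. Then $k(\PP W)^H$ is rational over $k$.
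\end{proposition}

\begin{proof}
Let $Q$ be the conic $q=0$, so that $\SO(q)=\Aut(Q)$ is a form of $\PGL_2$. By Dickson's classification \cite[Theorem 1]{VM}, the group $H(k^s)$ is cyclic or dihedral of order prime to $p$; or isomorphic to $A_4$ or $S_4$; or isomorphic to $A_5$, with $p\neq5$; or conjugate over $\overline{k}$ to $\PSL_2(\F_\ell)$ or $\PGL_2(\F_\ell)$, with $\ell\geq5$ a power of $p$. The invariants of these groups over $\overline{k}$ are classical, but we need generators that descend to $k$. We use three observations, writing $H^\pm=H(k^s)\times\{\pm1\}$.

First, suppose that $k^s(W)^{H^\pm}=k^s(F_1,F_2,F_3)$ for forms $F_i$ whose divisors are Galois-stable. After scaling, the $F_i$ have coefficients in $k$. Their Laurent monomials of degree zero form a free abelian group of rank $2$, and a basis of it generates $k(\PP W)^H$. So the proposition holds for $H$.

Second, let three forms be invariant under a finite subgroup of $\GL_3(k^s)$, with no common zero in $\PP W$, and with the product of their degrees equal to the order of the group. Then they generate its ring of invariants. Indeed, $k^s[W]$ is finite of that degree over the polynomial ring they generate, which is integrally closed.

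Third, every $\gamma\neq1$ in $\SO(q)(k^s)$ has a one-dimensional space of fixed vectors. Its orthogonal is a line $\Lambda_\gamma\subset\PP W$, defined over $k^s$, which meets $Q$ exactly in the fixed points of $\gamma$. This line is tangent to $Q$ if and only if $\gamma$ is unipotent.

\smallskip\emph{Cyclic groups, and dihedral groups of order at least $6$.} We may assume $H\neq1$. There is a nontrivial characteristic cyclic subgroup. Its fixed vectors and their orthogonal complement give an $H$-stable decomposition $W=W_1\oplus W_2$ over $k$, with $\dim W_i=i$. The two-dimensional representation $\operatorname{Hom}(W_1,W_2)$ is an $H$-stable open subset of $\PP W$, and Lemma \ref{lem:cone} applies.

\smallskip\emph{The groups $(\Z/2\Z)^2$, $A_4$, $S_4$.} These have a characteristic subgroup $H_0\cong(\Z/2\Z)^2$. Over $k^s$ choose coordinates $y_i$ in which $H_0$ is diagonal and $q=y_1^2+y_2^2+y_3^2$. They are unique up to order and signs, so both $H$ and the Galois group permute the $z_i=y_i^2$. The $z_i$ are thus coordinates on a representation $W'$ of $H$ defined over $k$, and $k(\PP W)^{H_0}=k(\PP W')$. This settles the case $H=H_0$. If $p\neq3$, then $W'$ is a sum of representations of dimensions $1$ and $2$, and we conclude as before.

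Let $p=3$, and let $\epsilon_i$ be the elementary symmetric functions of the $z_i$. For $S_4$ they generate $k^s(W)^{H^\pm}$. For $A_4$ one must adjoin $J=\prod_{i<j}(z_i-z_j)$. In characteristic $3$ we have $J^2=\epsilon_1^2\epsilon_2^2-\epsilon_2^3-\epsilon_1^3\epsilon_3$, so the field is then generated by $\epsilon_1,\epsilon_2,J$. In both cases the first observation applies.

\smallskip\emph{The group $A_5$, with $p\neq5$.} Let $F_6$ and $F_{10}$ be the products of equations of the lines $\Lambda_\gamma$, taken over the six subgroups $\langle\gamma\rangle$ of order $5$ and the ten of order $3$. Their divisors are stable under $H$ and the Galois group. As $A_5$ is perfect and the degrees are even, they are $H^\pm$-invariant. A common zero of $q,F_6,F_{10}$ would be a point of $Q$ fixed by elements of orders $3$ and $5$, hence by $A_5$. This is impossible, because point stabilizers in $\PGL_2$ are solvable. Since $2\cdot6\cdot10=|H^\pm|$, the first two observations finish this case.

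\smallskip\emph{The groups $\PSL_2(\F_\ell)$ and $\PGL_2(\F_\ell)$, with $\ell\geq5$.} The fixed points of the elements of order $p$ form a Galois-stable set $\Sigma\subset Q(k^s)$, equal to $\PP^1(\F_\ell)$ in a suitable coordinate over $k^s$. Its stabilizer $N=\PGL_2(\F_\ell)$ is Galois-stable and contains $H(k^s)$. Let $P_0$, $P_+$, $P_-$ be reduced equations for, respectively, the union of the tangents at the points of $\Sigma$, of the lines joining two points of $\Sigma$, and of the lines joining $a$ to $a^\ell$ for $a\in\F_{\ell^2}\setminus\F_\ell$. Their degrees are
\[
\ell+1,\qquad \ell(\ell+1)/2,\qquad \ell(\ell-1)/2.
\]
The last set of lines consists of the $\Lambda_\gamma$ for the involutions $\gamma\in N$ with no fixed point in $\Sigma$. Thus all three divisors are stable under $N$ and the Galois group. The three forms are invariant under the perfect group $\PSL_2(\F_\ell)$, and so their squares are invariant under $N^\pm$.

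The form $P_0$ is itself $N^\pm$-invariant. To see this, take $\gamma\in N$ of order $\ell+1$ and a nonzero vector $v$ fixed by $\gamma$. The tangents through $[v]$ touch $Q$ at the fixed points of $\gamma$, which are outside $\Sigma$. So $P_0(v)\neq0$, and $\gamma$ fixes $P_0$. This suffices, since $\gamma\notin\PSL_2(\F_\ell)$ and $\deg P_0$ is even.

Now $q,P_0,P_-^2$ have no common zero, and their degrees multiply to $2\ell(\ell^2-1)=|N^\pm|$. They therefore generate $k^s[W]^{N^\pm}$, which settles the case of $\PGL_2(\F_\ell)$. Since $\deg P_+^2<2\deg P_-^2$, it also follows that
\[
P_+^2=\alpha P_-^2+\beta,\qquad\alpha,\beta\in k^s[q,P_0].
\]
If $\alpha=0$, then over $\overline{k}$ the form $P_+^2$ is a product of a power of $q$ and of forms $\lambda q^{(\ell+1)/2}+\mu P_0$. One of the latter vanishes on a component of $P_+=0$, and so, being $N$-invariant, on all $\ell(\ell+1)/2$ components. Its degree $\ell+1$ is too small for this. Hence $\alpha\neq0$, and $k^s(W)^{N^\pm}=k^s(q,P_0,P^2)$ for both $P=P_+$ and $P=P_-$.

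One of these two forms $P$ has even degree, since $\ell$ is odd. For $H(k^s)=\PSL_2(\F_\ell)$, this $P$ is $H^\pm$-invariant and generates a quadratic extension of $k^s(W)^{N^\pm}$. Therefore $k^s(W)^{H^\pm}=k^s(q,P_0,P)$, and the first observation applies.
\end{proof}

\subsection{Constructing the family}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
We give a variety $X$ of dimension $\delta(C)$ satisfying the hypotheses of Lemma \ref{lem:family}.

Suppose $p\neq2$. Any faithful representation satisfies (ii), since its twists are vector spaces by Hilbert's Theorem 90. If $\delta(C)\leq2$, take one of dimension $\delta(C)$; then (i) is Lemma \ref{lem:cone}. If $\delta(C)=3$, then $g$ is odd and we take the representation $(A,e,0)\mapsto eA$ of Corollary \ref{cor:rep}. On its projectivization $G$ acts through $\overline{G}\subset\SO(q)$. So (i) follows from Lemma \ref{lem:wild}, Proposition \ref{prop:rat} and Lemma \ref{lem:cone}.

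Suppose $p=2$. If $G\subset\mathbb{G}_a$, let it act on $X=\A^1$ by translation. Then (i) is L\"uroth's theorem, and (ii) holds because $H^1(K,\mathbb{G}_a)=0$.

Otherwise we use the Frobenius twists $C^{(2)}$ and $Y=Q^{(2)}$, obtained by squaring all coefficients. Squaring the coefficients of automorphisms makes $G$ act on both, with kernel $\langle\iota\rangle$ on $Y$. The reason for this step is that \emph{in characteristic $2$ the Frobenius twist of a smooth conic has a rational point}. Indeed, the conic has an equation $x_1x_2+ax_1^2+bx_2^2+cx_3^2=0$ with $c\neq0$, and its Frobenius twist $x_1x_2+(ax_1+bx_2+cx_3)^2=0$ contains $(0:c:b)$. Consequently $Y\cong\PP^1_k$, and $Y_\xi=(Q_\xi)^{(2)}\cong\PP^1_K$ for every cocycle $\xi$ over any $K$.

By separability $h\neq0$ in a standard model of $C^{(2)}$, and the function $s_0=t/h$ on this curve satisfies $s_0\circ\iota=s_0+1$. The functions $a_\gamma=s_0\circ\gamma+s_0$ and $b=s_0^2+s_0$ are $\iota$-invariant, so $a_\gamma\in k^s(Y)$ and $b\in k(Y)$. They satisfy
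\[
a_{\gamma\gamma'}=a_\gamma\circ\gamma'+a_{\gamma'},\qquad a_\iota=1,\qquad b\circ\gamma=b+a_\gamma^2+a_\gamma.
\]
Choose a dense $G$-stable open $Y^\circ\subset Y$ on which they are all regular. Then
\[
\gamma(y,s)=(\gamma y,\ s+a_\gamma(y))
\]
is a faithful action on $X=Y^\circ\times\A^1$, defined over $k$. The function $u=s^2+s+b$ is $G$-invariant, and $k(X)^{\langle\iota\rangle}=k(Y)(u)$. Hence $k(X)^G=k(Y)^G(u)$, which is rational by L\"uroth's theorem. Finally, translations in $s$ commute with $G$, so $X_\xi$ is a $\mathbb{G}_a$-torsor over a dense open subset of $Y_\xi\cong\PP^1_K$. It is therefore $K$-rational, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $\cC\to U$ be the family just constructed, and choose $u_v\in U(k_v)$ with $\cC_{u_v}\cong C_v$. The scheme of isomorphisms between $\cC_{k_v}$ and the constant family $C_v$ is finite \'etale over $U_{k_v}$, and has a $k_v$-point above $u_v$. By the implicit function theorem it has one above every $u$ close to $u_v$. Weak approximation in affine space gives $u\in U(k)$ close to all the $u_v$, and we take $C'=\cC_u$.
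\end{proof}

\subsection{The number of parameters is minimal}

The next lemma adapts an argument of \cite{Led}.

\begin{lemma}\label{lem:luroth}
Let $V$ be a representation of $G$, and let $\kappa\subseteq k(V)$ be a $G$-stable subfield of transcendence degree $1$ over $k$. Then $\kappa=k(a/b)$, where $a,b\in k[V]$ span a $G$-stable plane.
\end{lemma}

\begin{proof}
Over any field, a subextension of transcendence degree $1$ of a rational extension is simple (the Gordan--Igusa form of L\"uroth's theorem \cite[\S1.2]{Sch}). So $\kappa=k(a/b)$ with $a,b$ coprime. Each $\gamma\in G(k')$ sends $a/b$ to a M\"obius transform of $a/b$. Thus $\gamma a/\gamma b=a_1/b_1$ for some basis $a_1,b_1$ of $k'a+k'b$. Both fractions are in lowest terms, so $(\gamma a,\gamma b)$ is a constant multiple of $(a_1,b_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(c)]
Let $\cC\to U$ be complete. Take any faithful representation $V$ of $G$, and put $F=k(V)^G$. The $G$-torsor $\operatorname{Spec}k(V)\to\operatorname{Spec}F$ defines a twist of $C_F$, which is isomorphic to $\cC_u$ for some $u\in U(F)$. So the torsor descends to the residue field $F_0\subseteq F$ of the image of $u$. The coordinate ring of the descended torsor is a $G$-stable subfield $E\subseteq k(V)$, finite over $F_0$, on which $G$ acts faithfully. Its transcendence degree $d$ is at most $\dim U$. Since $G\neq1$ and $k$ is algebraically closed in $k(V)$, we have $d\geq1$. It remains to prove the following two claims.

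\smallskip\emph{If $d=1$, then $\delta(C)=1$.} Write $E=k(a/b)$ as in Lemma \ref{lem:luroth}. The central element $\iota$ acts on $ka+kb$ as a nonscalar involution. If $p\neq2$, we may take $a,b$ to be its eigenvectors. Then $G$ preserves both eigenlines, and acts on $a/b$ by a faithful character. If $p=2$, we may assume $\iota a=a+b$ and $\iota b=b$. Every matrix commuting with $\iota$ then acts on $a/b$ by a translation, so $G$ embeds in $\mathbb{G}_a$.

\smallskip\emph{If $d=2$, then $\delta(C)\neq3$.} Assume that $\delta(C)=3$. Then $p\neq2$, and $V$ is the sum of the $G$-stable eigenspaces $V^+,V^-$ of $\iota$. Grade $k'[V]$ by the degree in the coordinates of $V^-$. For $y\neq0$ let $\ini(y)$ be the homogeneous component of lowest degree, and let $\ord(y)$ be that degree. Extending to fractions, we obtain a $\Gamma$-invariant discrete valuation $\ord$ on $k'(V)$ and a $\Gamma$-equivariant multiplicative map $\ini$. The latter identifies the residue field with the field of homogeneous fractions of degree zero.

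Some nonzero $y\in E$ satisfies $\iota y=-y$, and then $\ord(y)$ is odd. So $\ord$ is nontrivial on $E$, and its residue field $\kappa\subseteq k(V)$ has transcendence degree at most $d-1=1$. Let $\varpi\in E$ be a uniformizer and put $z=\ini(\varpi)$. Expanding in a basis of $k'/k$ shows that $E'=E\otimes_kk'$ has the same uniformizer, and residue field $\kappa'=\kappa\otimes_kk'$. Therefore
\[
c_\gamma=\gamma z/z\in\kappa'^{\times}\qquad(\gamma\in\Gamma)
\]
is a cocycle, trivial on $\Gal(k'/k)$.

The group $G(k')$ acts faithfully on $\kappa'(z)$. Indeed, an element $\gamma$ of the kernel satisfies $\ord(\gamma y/y-1)>0$ for all $y\in E'^\times$. Suppose it has order $j>1$, and choose $y=\gamma y_0-y_0\neq0$ with $y_0\in E'$. Reducing the identity $\sum_{i<j}\gamma^iy/y=0$ gives $j=0$ in $k$. Applied to elements of prime order, this shows that the kernel is a normal $p$-subgroup. It is trivial by Lemma \ref{lem:wild}.

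Let $I\subseteq G(k')$ be the kernel of the action on $\kappa'$. By the above, $c|_I$ is an injective homomorphism. So $I$ is cyclic of order prime to $p$, and $c|_I$ generates its character group. If $\kappa=k$, then $c$ gives a faithful character of $G$ over $k$, a contradiction. Otherwise write $\kappa=k(a/b)$ as in Lemma \ref{lem:luroth}. On the representation $Z=ka+kb$, the group $I$ acts by scalars, through a character $\lambda$.

The divisor group of $\kappa'/k'$ is a permutation module for the finite group $\Gamma$, so its $H^1$ vanishes. Hence $\operatorname{div}(c_\gamma)=\gamma D-D$ for a divisor $D$. This divisor is fixed by $\Gal(k'/k)$, so it is the divisor on $\PP^1$ of a quotient $\Phi$ of two binary forms over $k$. Put $z_1=z/\Phi(a,b)$. Since $G$ acts linearly on $a,b$, the function $\chi(\gamma)=\gamma z_1/z_1$ lies in $\kappa'$ and has trivial divisor. It is thus a constant, and $\chi$ defines a character of $G$ over $k$.

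On $I$ we have $c=\chi\lambda^{\deg D}$. Writing $\lambda=(c|_I)^\alpha$ and $\chi|_I=(c|_I)^\beta$, we get $\gcd(\alpha,\beta,|I|)=1$. Let $i$ be the product of the primes that divide $|I|$ but not $\alpha$. Then $\alpha+i\beta$ is prime to $|I|$, so $\lambda\chi^i$ is injective on $I$. An element of $G(k')$ acting trivially on $Z\otimes\chi^i$ fixes $a/b$, so it lies in $I$, and hence it is trivial. Thus $Z\otimes\chi^i$ is a faithful two-dimensional representation over $k$, contradicting $\delta(C)=3$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1}
We run Algorithm \ref{algo} over the imperfect field $k=\F_2(a,b)$. Put $x_0=x_1+x_2$, and let $C$ be given by
\[
q=x_1x_2+ax_3^2,\qquad h=x_3(x_0+x_3),\qquad f=h\cdot(x_0^2+x_0x_3+x_3^2).
\]
This is the curve $y^2+y=v+1/(v+1)$ with $v=x+a/x$. The right side has four simple poles, so $g=3$. Let $L=k(\rho)$ with $\rho^2+\rho=b$. Send the generator of $\Gal(L/k)$ to the involution $(A,1,h)$, where $A$ exchanges $x_1$ and $x_2$.

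In step (2) we may take $M(X,Y,Z)=(X+\rho Y,\,X+(\rho+1)Y,\,Z)$, $e=1$ and $w=\rho$. Then $h'=Z(Y+Z)$ and $r=(\rho+1)h'$, and the twist is
\[
C':\ \begin{cases}X^2+XY+bY^2+aZ^2=0,\\ t^2+h't=h'\cdot(Y^2+YZ+Z^2)+bh'^2.\end{cases}
\]
For $(X,Y)\neq(0,0)$ the $a$-adic valuation of $X^2+XY+bY^2$ is finite and even, so the conic has no $k$-point. Thus $C$ has a Weierstrass equation over $k$ and $C'$ has none.

\subsection{Example 2}
The curve $y^2=x(x^6+3x^4+1)$ over $\Q$ has $G=\mu_4$, acting by $(x,y)\mapsto(\zeta^2x,\zeta y)$; see \cite[\S4.2]{LL}. Take $X=\A^1$ with coordinate $v$, and $u=v^4$. The substitution $(x,y)\mapsto(v^2x,vy)$ gives the complete family
\[
y^2=x(u^3x^6+3u^2x^4+1),\qquad u\neq0.
\]
The cocycle treated in \cite{LL} corresponds to $v=1+i$, so $u=-4$. Replacing $x$ by $1/(2x)$ recovers the equation $y^2=2x^7+6x^3-2x$ found there.

\subsection{Example 3}
The curve $y^2=x^8+14x^4+1$ over $\Q$ has the same twists as
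\[
C:\quad x_1^2+x_2^2+x_3^2=0,\qquad t^2=x_1^4+x_2^4+x_3^4;
\]
see \cite[\S4.3]{LL}. Here $\overline{G}=S_4$, and Corollary \ref{cor:rep} identifies $G$ with the group of signed permutation matrices $B$, acting by $(x,t)\mapsto(Bx,\det(B)t)$. It contains $(\Z/2\Z)^3$, so $\delta(C)=3$.

The invariants of $G$ on $\A^3$, with coordinates $v_i$, are generated by the coefficients of
\[
P(T)=\prod_i(T-v_i^2)=T^3-u_1T^2+u_2T-u_3.
\]
Let $\Delta$ be the discriminant of $P$. The substitution
\[
x_i\mapsto v_i(X+Yv_i^2+Zv_i^4),\qquad t\mapsto t\,v_1v_2v_3\prod_{i<j}(v_i^2-v_j^2)
\]
depends $G$-equivariantly on $v$ and is invertible where $u_3\Delta\neq0$, so it realizes the generic cocycle. Write $\theta$ for the class of $T$ in $K[T]/(P)$, and $\Tr$ for the trace of this algebra. Over any field $K$ of characteristic $0$, the twists of $y^2=x^8+14x^4+1$ are therefore exactly the curves
\[
\begin{cases}\Tr\bigl(\theta(X+Y\theta+Z\theta^2)^2\bigr)=0,\\ u_3\Delta\,t^2=\Tr\bigl(\theta^2(X+Y\theta+Z\theta^2)^4\bigr),\end{cases}\qquad (u_1,u_2,u_3)\in K^3,\quad u_3\Delta\neq0.
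\]
The value $\delta=3$ occurs in every odd genus: on $y^2=x^{2g+2}+1$ over $\Q$, the automorphisms $(x,-y)$, $(-x,y)$ and $(1/x,y/x^{g+1})$ generate $(\Z/2\Z)^3$.

\subsection{Example 4}
Let $k=\F_2$ and $C:y^2+y=v^7$, where $v=x+1/(x+1)+(x+1)/x$. The branch points are $0,1,\infty$, so $\overline{G}\subseteq S_3$. The map $x\mapsto1/(x+1)$ of order $3$ fixes $v$, and lifts to $C$ over $\F_2$. The involution $x\mapsto x+1$ sends $v$ to $v+1$. It does not lift, even over $\overline{k}$, because $(v+1)^7+v^7$ has poles of odd order $5$.

Hence $G$ is the constant group $\Z/6\Z$ and $\delta(C)=2$. There are six twists of $C$ over $\F_2$, but $\A^2(\F_2)$ has only four points. So Theorem \ref{thm:B}(b) cannot be extended to all finite fields $K$.

\end{document}
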